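\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\ssr{\axiomfont{SSR}}
\newcommand\mm{\axiomfont{MM}}
\newcommand\pfa{\axiomfont{PFA}}
\newcommand\ma{\axiomfont{MA}}
\newcommand\isp{\axiomfont{ISP}}
\newcommand\sq{\sqsubseteq}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\renewcommand{\restriction}{\mathbin\upharpoonright}
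\renewcommand\mid{\mathrel{|}\allowbreak}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}

\title{Ultrafilters, squares and semi-stationary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Semi-Stationary Reflection Principle ($\ssr$) follows from Martin's Maximum and from Rado's Conjecture, and is compatible with $\gch$. We prove that it has the following consequences.
\begin{enumerate}
\item An ultrafilter is $\mu$-indecomposable for all $\mu\in[\aleph_1,2^{\aleph_1}]$ if and only if it is a countable sum of countably complete ultrafilters. In particular, Silver's question has a positive answer.
\item $\square(\kappa,\omega_1)$ fails for every regular $\kappa>\omega_2$. This answers a question of Lambie-Hanson, Rinot and Zhang.
\item No $\kappa$-Aronszajn tree with $\kappa\ge\omega_2$ has an $\omega$-ascending path.
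\end{enumerate}
In each case, the statement obtained by increasing the width is known not to follow even from Martin's Maximum.
\end{abstract}
\maketitle

\section{Introduction}

A strongly compact cardinal imposes a great deal of order on the universe above it, and strong forcing axioms impose much of the same order from $\omega_2$ on. The proofs from forcing axioms often pass through the specialization of a tree, and so are tied to the failure of the Continuum Hypothesis ($\ch$). It is natural to ask how much of the picture is due to reflection alone. A good test case is Shelah's \emph{Semi-Stationary Reflection Principle} ($\ssr$), which is equivalent to the semiproperness of all stationary set preserving forcings \cite[Chapter~XIII]{shelah}. It follows from Martin's Maximum ($\mm$) \cite{FMS} and from Rado's Conjecture \cite{doebler}. It also holds after a supercompact cardinal is Levy collapsed to $\omega_2$, so it is compatible with $\gch$.

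This paper concerns the effect of $\ssr$ on indecomposable ultrafilters, on square sequences and on trees. We begin with ultrafilters.

\begin{definition}
Let $U$ be an ultrafilter over a set $I$.
\begin{enumerate}
\item For an infinite cardinal $\mu$, $U$ is \emph{$\mu$-indecomposable} if every $f:I\to\mu$ takes fewer than $\mu$ values on some member of $U$. For an interval of cardinals, the term means that this holds for each $\mu$ in the interval.
\item $U$ is \emph{indecomposable} if it is $[\aleph_1,|I|)$-indecomposable, and \emph{uniform} if all of its members have size $|I|$.
\item $U$ is a \emph{countable sum of measures} if there are a countable partition $\langle I_k\mid k\in K\rangle$ of $I$, countably complete (possibly principal) ultrafilters $W_k$ over $I$ with $I_k\in W_k$, and an ultrafilter $D$ over $K$, such that
\[U=\{B\s I\mid\{k\in K\mid B\in W_k\}\in D\}.\]
\end{enumerate}
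\end{definition}

Silver \cite{silver} raised the question of whether measurable cardinals are the only strongly inaccessible cardinals with a uniform indecomposable ultrafilter. Sheard \cite{sheard} found a consistent counterexample, and one may even have a weakly compact counterexample \cite{RYY}. Lower down, Ben-David and Magidor \cite{BM} obtained a uniform $[\aleph_1,\aleph_\omega)$-indecomposable ultrafilter over $\aleph_{\omega+1}$; see \cite{JOR} for a global version. In the other direction, Goldberg \cite{goldberg} answered Silver's question positively above a strongly compact cardinal, by representing the ultrafilter as a limit of complete ones. Lambie-Hanson, Rinot and Zhang \cite{LRZ} then derived a positive answer from the Proper Forcing Axiom ($\pfa$). Their proof uses the guessing model principle $\isp(\omega_2)$, which refutes $\ch$.

Our first main result obtains a positive answer from $\ssr$. It also identifies the ultrafilter, and it requires indecomposability only on a fixed short interval, whatever the size of the underlying set.

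\begin{mainthm}\label{mainA}
Assume $\ssr$. An ultrafilter is $[\aleph_1,2^{\aleph_1}]$-indecomposable if and only if it is a countable sum of measures. In particular, if $\kappa>2^{\aleph_1}$ carries a uniform indecomposable ultrafilter, then $\kappa$ is the supremum of a countable set of measurable cardinals.
\end{mainthm}

The argument gives the same classification under $\isp(\omega_2)$. It follows that under $\pfa$ every ultrafilter is either $\aleph_1$-regular or a countable sum of measures.

We turn to squares. Torres-P\'erez and Wu \cite{TPW} proved that $\ssr$ refutes $\square(\kappa,\omega)$ for every regular $\kappa\ge\omega_2$, and that it refutes $\square(\kappa,\omega_1)$ if $\ch$ fails. It was shown in \cite[\S3]{LRZ} that $\ssr$ alone refutes an indexed square principle of width $\omega_1$, and \cite[\S6]{LRZ} asks whether it refutes $\square(\kappa,\omega_1)$ for regular $\kappa>\omega_2$. Our second main result answers this question.

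\begin{mainthm}\label{mainB}
Assume $\ssr$. Then $\square(\kappa,\omega_1)$ fails for every regular $\kappa>\omega_2$.
\end{mainthm}

Both results rest on an omitting theorem for countable models (Theorem~\ref{omit}), which takes the place of guessing models. Its most direct application is the following, which was known under $\pfa$ \cite{narrow,knaster}.

\begin{mainthm}\label{mainC}
Assume $\ssr$, and let $\kappa\ge\omega_2$ be regular.
\begin{enumerate}
\item Every $\kappa$-tree with an $\omega$-ascending path has a cofinal branch.
\item Every subadditive coloring $c:[\kappa]^2\to\omega$ is bounded on $[H]^2$ for some cofinal $H\s\kappa$.
\end{enumerate}
\end{mainthm}

The widths in these theorems cannot be increased. Indeed, $\mm$ is consistent with a uniform $[\aleph_2,\kappa)$-indecomposable ultrafilter over an inaccessible $\kappa$ that is not weakly compact \cite[\S5]{LRZ}, with $\square(\kappa,\omega_2)$ (see \cite[\S3]{LRZ}), and with an $\aleph_3$-Souslin tree having an $\omega_1$-ascent path \cite{lucke}. Theorem~\ref{mainB} does not extend to $\kappa=\omega_2$ either, since $\ch$ implies $\square(\omega_2,\omega_1)$. We do not know whether the appearance of $2^{\aleph_1}$ in Theorem~\ref{mainA} is necessary.

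\subsection{Organization of this paper}
In Section~\ref{sec:models}, we recall the form of Chang's Conjecture that follows from $\ssr$, and prove two lemmas on keeping prescribed objects out of all end extensions of a countable model.

In Section~\ref{sec:fresh}, we prove the omitting theorem and deduce Theorem~\ref{mainC}.

In Section~\ref{sec:ultra}, we prove Theorem~\ref{mainA} and its counterpart for guessing models.

In Section~\ref{sec:squares}, we prove Theorem~\ref{mainB}. Most of the work goes into extracting a system of countable width from a square sequence of width $\omega_1$.

Section~\ref{sec:questions} lists some remaining problems.

\subsection{Notation and conventions}
For a set of ordinals $A$, $\acc(A)$ is the set of nonzero $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha$. We write $E^\kappa_\mu$ for $\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$. Finite sets count as countable. A family of sets $\Lambda$ is \emph{$\aleph_2$-directed} if every subfamily of size at most $\aleph_1$ has a $\s$-upper bound in $\Lambda$. A \emph{$\kappa$-tree} is a tree $T$ of height $\kappa$ whose levels $T_\alpha$ have size less than $\kappa$, and $T\restriction\alpha$ is the part of $T$ below level $\alpha$.

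For countable sets $x,y$, we write $x\sq y$ if $x\s y$ and $x\cap\omega_1=y\cap\omega_1$. The letter $\chi$ always denotes a regular cardinal that is sufficiently large relative to the objects under discussion. Unless its size is specified, a submodel $M\prec H(\chi)$ may have any cardinality.

\section{End extensions of countable models}\label{sec:models}

\subsection{A brief survey of the extension property}
For a set $X\supseteq\omega_1$, a family $S\s[X]^{\aleph_0}$ is \emph{semi-stationary} if $\{y\in[X]^{\aleph_0}\mid\exists x\in S\,(x\sq y)\}$ is stationary.

\begin{definition}[Shelah, {\cite[Chapter~XIII]{shelah}}]
$\ssr$ asserts that for every $X\supseteq\omega_1$ and every semi-stationary $S\s[X]^{\aleph_0}$, there is $W\in[X]^{\aleph_1}$ with $\omega_1\s W$ such that $S\cap[W]^{\aleph_0}$ is semi-stationary in $[W]^{\aleph_0}$.
\end{definition}

Say that a regular cardinal $\theta$ is \emph{large for} a set $Z$ if $\mathcal P(\mathcal P(Z\cup\omega_1))\in H(\theta)$. For the rest of this section, fix such a pair $Z,\theta$.

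\begin{definition}
\begin{enumerate}
\item A \emph{model} is a countable $N\prec H(\theta)$ with $Z\in N$.
\item An \emph{extension} of a model $N$ is a model $N'$ with $N\sq N'$.
\item A model $N$ \emph{covers} a set $b$ if $b\s c$ for some $c\in N$ with $|c|\le\aleph_1$.
\end{enumerate}
\end{definition}

The union of a $\sq$-increasing $\omega$-sequence of models is an extension of each of them. If $c\in N$ is nonempty and has size at most $\aleph_1$, then $N$ contains a surjection from $\omega_1$ onto $c$. Therefore:
\begin{equation}\label{freeze}
\text{if $N$ covers $b$, then $N'\cap b=N\cap b$ for every extension $N'$ of $N$.}
\end{equation}

We use $\ssr$ only through the following global form of the strong Chang's Conjecture; see Doebler and Schindler \cite{DS}, and also \cite{todorcevic}. We include the short proof.

\begin{fact}\label{extend}
Assume $\ssr$. For every model $N$ and every $b\in[Z]^{\le\aleph_1}$, some extension of $N$ covers $b$.
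\end{fact}
\begin{proof}
Let $P:=[Z]^{\le\aleph_1}$ and $X:=\omega_1\cup{}^P\omega_1$. Call $x\in[X]^{\aleph_0}$ \emph{bad} if there is $b_x\in P$ such that, for every $c\in P$ with $b_x\s c$, some $f\in x\cap{}^P\omega_1$ has $f(c)\notin x$. If $x$ is bad and $x\sq y$, then $y$ is bad.

Suppose that stationarily many sets are bad. By $\ssr$, there is $W\in[X]^{\aleph_1}$ with $\omega_1\s W$ such that stationarily many members of $[W]^{\aleph_0}$ are bad. Write $W$ as the union of a continuous increasing sequence $\langle y_i\mid i<\omega_1\rangle$ of countably infinite sets, and let $c:=\bigcup\{b_{y_i}\mid y_i\text{ is bad}\}$, so that $c\in P$. For club many $i$, the set $y_i$ is closed under $f\mapsto f(c)$, and no such $y_i$ is bad. This is a contradiction.

Thus $N$ contains a club of sets that are not bad, and hence $N\cap X$ is not bad. Pick $c\in P$ with $b\s c$ such that $f(c)\in N$ for all $f\in N\cap{}^P\omega_1$. Let $N'$ consist of all values $f(c)$, where $f\in N$ is a function with domain $P$. By the Tarski--Vaught test, $N'\prec H(\theta)$. Moreover, $N\sq N'$ and $c\in N'$.
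\end{proof}

\begin{cor}\label{cofinal}
Assume $\ssr$. Let $N$ be a model and let $\Lambda\in N$ be an $\aleph_2$-directed subset of $Z$. For every $x\in\Lambda$, there are an extension $N'$ of $N$ and $y\in\Lambda\cap N'$ with $x\s y$.
\end{cor}
\begin{proof}
Take an extension $N'$ and $c\in N'$ with $x\in c$ and $|c|\le\aleph_1$. By elementarity, $c\cap\Lambda$ has an upper bound in $\Lambda\cap N'$.
\end{proof}

\subsection{Cores}
By \eqref{freeze}, an object that is covered by a model without belonging to it stays out of all further extensions. The difficulty is that the act of covering an object may put it into the model. The next lemma confines this difficulty to a countable set that depends only on the original model.

\begin{definition}
A set $F\s Z$ is a \emph{core} for a model $N$ if, for every $b\in[Z]^{\le\aleph_1}$, there is an extension $N'$ of $N$ that covers $b$ and satisfies $N'\cap b\s F$.
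\end{definition}

\begin{lemma}\label{core}
Assume $\ssr$. Every model has a countable core.
\end{lemma}
\begin{proof}
Let $N$ be a model. We first find a core of size at most $\aleph_1$. If there is none, recursively choose $b_i\in[Z]^{\le\aleph_1}$ for $i<\omega_1$ witnessing that $\bigcup_{j<i}b_j$ is not a core. By Fact~\ref{extend}, some extension $N'$ of $N$ covers $\bigcup_{i<\omega_1}b_i$. Then the countable set $N'$ meets each of the pairwise disjoint sets $b_i\setminus\bigcup_{j<i}b_j$, which is impossible.

So let $R$ be a core of size at most $\aleph_1$, and write it as a $\s$-increasing union of countable sets $F_i$ for $i<\omega_1$. Suppose that no $F_i$ is a core, as witnessed by $d_i\in[Z]^{\le\aleph_1}$. Let $d:=\bigcup_{i<\omega_1}d_i$, and take an extension $N'$ of $N$ that covers $d$ with $N'\cap d\s R$. As $N'$ is countable, $N'\cap d\s F_i$ for some $i$. This contradicts the choice of $d_i$.
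\end{proof}

\subsection{Gaps}
We shall also need to exclude intervals that are too long to be covered. Models with long gaps play a similar role in the work of Sakai and Veli\v{c}kovi\'c \cite{SV}, where they are produced by a game.

\begin{lemma}\label{gap}
Assume $\ssr$, and suppose that $Z=\kappa$ is a regular cardinal $\ge\omega_2$. For every model $N$ there is $g<\kappa$ with the following property. For every $\zeta<\kappa$, there is an extension $N'$ of $N$ such that:
\begin{enumerate}
\item no extension of $N'$ meets $[g,\zeta)$;
\item $N'$ meets $[\zeta,\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause~(1) passes to extensions, so by Corollary~\ref{cofinal} it suffices to secure Clause~(1). If no $g$ works, we can build an increasing sequence $\langle\zeta_i\mid i<\omega_1\rangle$ in $\kappa$ such that, for each $i$, every extension of $N$ has a further extension meeting $[\zeta_i,\zeta_{i+1})$.

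Take an extension $N'$ of $N$ and a set $c\in N'\cap[\kappa]^{\le\aleph_1}$ containing every $\zeta_i$. Replacing $c$ by its closure, we may assume that it is closed. Pick $i$ such that $N'$ is disjoint from $[\zeta_i,\zeta_{i+1})$, and let $N''$ be an extension of $N'$ containing some $\xi$ in this interval. Then $\max(c\cap(\xi+1))$ lies in the same interval, and it belongs to $N''\cap c=N'\cap c$. This is a contradiction.
\end{proof}

\section{Fresh sets and ascending paths}\label{sec:fresh}

\begin{definition}
Let $M\prec H(\chi)$, and let $\Lambda\in M$ be an $\aleph_2$-directed family of sets. With respect to $(M,\Lambda)$, a set $t$ is:
\begin{itemize}
\item \emph{approximated} if $t\cap x\in M$ for all $x\in\Lambda\cap M$;
\item \emph{guessed} if there is $b\in M$ with $b\cap x=t\cap x$ for all $x\in\Lambda\cap M$;
\item \emph{fresh} if it is approximated but not guessed.
\end{itemize}
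\end{definition}

One cannot hope to rule out fresh sets using $\ssr$: under $\ch$, an $\omega_2$-Aronszajn tree supplies them. We show instead that any countably many of them can be avoided.

\subsection{Inverse systems of countable sets}
The following $\zfc$ lemma is a version of Kurepa's theorem that trees of height $\omega_2$ with countable levels have cofinal branches.

\begin{lemma}\label{kurepa}
Suppose that $\Lambda$ is $\aleph_2$-directed, $\vec F=\langle F_x\mid x\in\Lambda\rangle$ is a sequence of countable sets, and $\vec F\in M\prec H(\chi)$. If $t\cap x\in F_x$ for all $x\in\Lambda\cap M$, then $t$ is guessed with respect to $(M,\Lambda)$.
\end{lemma}
\begin{proof}
The variables $x,y,z$ range over $\Lambda$. Define
\[G_y:=\{s\s y\mid s\cap x\in F_x\text{ for all }x\s y\},\]
so that $G_y\s F_y$. For $x\s y$, let $G_{x,y}:=\{s\cap x\mid s\in G_y\}$. These are subsets of the countable set $G_x$, and they decrease as $y$ grows. By directedness, they have a constant value $H_x$ for all sufficiently large $y$. It follows that for $x\s y$, the restriction map $s\mapsto s\cap x$ takes $H_y$ onto $H_x$.

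\begin{claim}
There is $x^*\in\Lambda$ such that the restriction map from $H_y$ to $H_{x^*}$ is injective for all $y\supseteq x^*$.
\end{claim}
\begin{proof}
Otherwise, choose $x_i,y_i$ for $i<\omega_1$ such that $x_i\s y_i\s x_j$ whenever $i<j$, and the map from $H_{y_i}$ to $H_{x_i}$ is not injective. Let $z$ be an upper bound for these sets. By surjectivity, for each $i$ there are two members of $H_z$ that agree on $x_i$ but not on $y_i$. Distinct indices give distinct pairs, contradicting the countability of $H_z$.
\end{proof}

Fix such an $x^*$ in $M$. For $y\in\Lambda\cap M$, we have $t\cap y\in F_y\s M$, so the hypothesis and elementarity give $t\cap y\in G_y$. For $x\in\Lambda\cap M$, there is $y\in\Lambda\cap M$ with $H_x=G_{x,y}$, and hence $t\cap x\in H_x$.

For each $y\supseteq x^*$, let $s_y$ be the unique member of $H_y$ with $s_y\cap x^*=t\cap x^*$. These sets cohere. Their union $b$ belongs to $M$, since $t\cap x^*$ does. For every $y\in\Lambda\cap M$ with $y\supseteq x^*$, we get $b\cap y=s_y=t\cap y$. Such $y$ are cofinal in $\Lambda\cap M$, so $t$ is guessed.
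\end{proof}

\subsection{The omitting theorem}
The idea of using end extensions to restrict the nodes through which a branch can pass appears in \cite{TPW}, for trees with levels of size $\aleph_1$. Cores allow us to do without any bound on the levels.

\begin{thm}\label{omit}
Assume $\ssr$. Suppose that:
\begin{itemize}
\item $\Lambda$ is an $\aleph_2$-directed family of sets;
\item $\vec L=\langle L_y\mid y\in\Lambda\rangle$, where each $L_y$ is a countable subset of $\mathcal P(y)$;
\item $\vec L\in M\prec H(\chi)$, and $y^*\in\Lambda$ includes every member of $\Lambda\cap M$;
\item $\mathcal B$ is a countable family of subsets of $y^*$ that are fresh with respect to $(M,\Lambda)$.
\end{itemize}
Then there is $y\in\Lambda$ with $y^*\s y$ such that $s\cap y^*\notin\mathcal B$ for all $s\in L_y$.
\end{thm}
\begin{proof}
Let $Z:=\mathcal P(\bigcup\Lambda)$, and let $\theta$ be the least cardinal that is large for $Z$. Models are taken with respect to $Z$ and $\theta$. Note that $H(\theta)\in M$, and that every model belonging to $M$ is a subset of $M$.

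\begin{claim}
Suppose that $N\in M$ is a model with $\Lambda\in N$, and $t\in\mathcal B$. Then there are an extension $N'\in M$ of $N$ and $x\in\Lambda\cap N'$ such that no extension of $N'$ contains $t\cap x$.
\end{claim}
\begin{proof}
Let $A$ be the set of all $x\in\Lambda$ that belong to some extension of $N$. By Corollary~\ref{cofinal}, $A$ is cofinal in $\Lambda$, and so it is $\aleph_2$-directed. For each $x\in A$, choose an extension $N_x$ of $N$ containing $x$ and, by Lemma~\ref{core}, a countable core $F_x$ for $N_x$. We may take $\langle(N_x,F_x)\mid x\in A\rangle$ in $M$.

Since $A\cap M$ is cofinal in $\Lambda\cap M$, the set $t$ is not guessed with respect to $(M,A)$. So Lemma~\ref{kurepa} yields $x\in A\cap M$ with $t\cap x\notin F_x$. As $F_x$ is a core, there is an extension $N'$ of $N_x$ that covers $\{t\cap x\}$ and does not contain $t\cap x$. As $t$ is approximated, $t\cap x\in M$, so we can find such an $N'$ in $M$. Now apply \eqref{freeze}.
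\end{proof}

We may assume that $\mathcal B$ is nonempty, say $\mathcal B=\{t_n\mid n<\omega\}$. Start with a model $N_0\in M$ containing $\vec L$. Using the claim, build models $N_0\sq N_1\sq\cdots$ in $M$ and sets $x_n\in\Lambda\cap N_{n+1}$ such that no extension of $N_{n+1}$ contains $t_n\cap x_n$. Each $x_n$ is in $M$, and hence is a subset of $y^*$.

By Corollary~\ref{cofinal}, there are an extension $N^*$ of $\bigcup_{n<\omega}N_n$ and $y\in\Lambda\cap N^*$ with $y^*\s y$. Then $L_y\s N^*$. If some $s\in L_y$ had $s\cap y^*=t_n$, then $t_n\cap x_n=s\cap x_n$ would belong to $N^*$, contrary to the choice of $N_{n+1}$.
\end{proof}

\subsection{Trees and colorings}
An \emph{$\omega$-ascending path} through a $\kappa$-tree $T$ is a sequence of countable sets $P_\alpha\s T_\alpha$ for $\alpha<\kappa$ such that, whenever $\alpha<\beta$, some node of $P_\alpha$ lies below some node of $P_\beta$. A coloring $c:[\kappa]^2\to\omega$ is \emph{subadditive} if, for all $\alpha<\beta<\gamma<\kappa$,
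\[c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\}\quad\text{and}\quad c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.\]

\begin{proof}[Proof of Theorem~\ref{mainC}]
(1) Let $\langle P_\alpha\mid\alpha<\kappa\rangle$ be an $\omega$-ascending path through $T$. Let $\Lambda:=\{T\restriction\alpha\mid\alpha<\kappa\}$, and let $L_{T\restriction\alpha}$ consist of the sets of predecessors of the nodes in $P_\alpha$. Choose $M\prec H(\chi)$ containing these objects with $\gamma:=M\cap\kappa\in\kappa$, and put $y^*:=T\restriction\gamma$.

The levels of $T$ have size less than $\kappa$, so $y^*\s M$, and every member of $L_{y^*}$ is approximated. By the definition of an ascending path, the conclusion of Theorem~\ref{omit} fails for $\mathcal B:=L_{y^*}$. So some member of $L_{y^*}$ is guessed, say by $b\in M$. By elementarity, $b\cap T$ is a cofinal branch.

(2) Let $d(n,\beta):=\{\alpha<\beta\mid c(\alpha,\beta)\le n\}$. Subadditivity gives $d(n,\beta)\cap\alpha=d(n,\alpha)$ whenever $\alpha\in d(n,\beta)$. Let $\Lambda:=\kappa$ and $L_\beta:=\{d(n,\beta)\mid n<\omega\}$. Choose $M\prec H(\chi)$ containing $c$ such that $\gamma:=M\cap\kappa$ belongs to $E^\kappa_{\omega_1}$.

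There is $m<\omega$ such that $d(n,\gamma)$ is cofinal in $\gamma$, and hence approximated, for all $n\ge m$. The conclusion of Theorem~\ref{omit} fails for $y^*:=\gamma$ and $\mathcal B:=\{d(n,\gamma)\mid n\ge m\}$. So for some $n\ge m$, $d(n,\gamma)$ is guessed by some $b\in M$. By elementarity, $H:=b\cap\kappa$ is cofinal in $\kappa$, and $c$ is bounded by $n$ on $[H]^2$.
\end{proof}

\section{Reflection and indecomposable ultrafilters}\label{sec:ultra}

Suppose that $U$ is a $[\aleph_1,\mu]$-indecomposable ultrafilter over $I$, and $f$ is a function on $I$ with at most $\mu$ values. Then $f[A]$ is countable for some $A\in U$, as one sees by choosing $A\in U$ to minimize $|f[A]|$. For functions $f,\varphi$ on $I$, say that $f$ \emph{factors through $\varphi$} if there is $A\in U$ such that, for all $i,i'\in A$, $\varphi(i)=\varphi(i')$ implies $f(i)=f(i')$.

We need Silver's lemma on finest partitions in the following form.

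\begin{fact}[Silver, \cite{silver}]\label{finest}
Let $U$ be a $[\aleph_1,2^{\aleph_1}]$-indecomposable ultrafilter over $I$. There is $\varphi:I\to\omega$ through which every function on $I$ with at most $2^{\aleph_1}$ values factors.
\end{fact}
\begin{proof}
Suppose not. Recursively choose $f_\xi:I\to2^{\aleph_1}$ for $\xi<\omega_1$ so that $f_\xi$ does not factor through the function $h_\xi$ given by $h_\xi(i):=\langle f_\zeta(i)\mid\zeta<\xi\rangle$. This is possible because $h_\xi$ has countable range on a set in $U$. The function $h_{\omega_1}$ also has at most $2^{\aleph_1}$ values, so $h_{\omega_1}[A]$ is countable for some $A\in U$. Pick $\xi<\omega_1$ such that any two distinct members of $h_{\omega_1}[A]$ differ below $\xi$. Then $A$ witnesses that $f_\xi$ factors through $h_\xi$, a contradiction.
\end{proof}

We treat $\ssr$ and guessing models together. Let $M\prec H(\chi)$ have size $\aleph_1$, with $\omega_1\s M$. It is \emph{internally unbounded} if, for each $z\in M$, every countable subset of $z\cap M$ is included in a countable member of $M$. It is \emph{guessing} if, whenever $t\s z\in M$ and $t\cap a\in M$ for all countable $a\in M$, there is $b\in M$ with $b\cap M=t\cap M$. The principle $\isp(\omega_2)$ says that there are stationarily many guessing models for every large $\chi$. It follows from $\pfa$ \cite{VW}, and guessing models are internally unbounded \cite{krueger}.

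\begin{thm}\label{sum}
Assume either $\ssr$ or $\isp(\omega_2)$. Then every $[\aleph_1,2^{\aleph_1}]$-indecomposable ultrafilter is a countable sum of measures.
\end{thm}
\begin{proof}
Let $U$ be such an ultrafilter over $I$. Let $\varphi$ be given by Fact~\ref{finest}, and let $D:=\{K\s\omega\mid\varphi^{-1}[K]\in U\}$. As in \cite[\S5]{LRZ}, we describe $U$ locally by countably many approximations.

Let $\Lambda:=[\mathcal P(I)]^{\le\aleph_1}$. For $x\in\Lambda$ and $i\in I$, let $f_x(i):=\{B\in x\mid i\in B\}$. Fix $A_x\in U$ witnessing that $f_x$ factors through $\varphi$. For each $n<\omega$, choose a point $i_{x,n}\in I$, taking it from $A_x\cap\varphi^{-1}\{n\}$ if this set is nonempty. Put $t_{x,n}:=f_x(i_{x,n})$. Then:
\begin{enumerate}
\item[(a)] for all $x\s y$ in $\Lambda$, $\{n\mid t_{y,n}\cap x=t_{x,n}\}\in D$;
\item[(b)] for all $x\in\Lambda$ and $B\in x\cap U$, $\{n\mid B\in t_{x,n}\}\in D$.
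\end{enumerate}
Indeed, these sets include $\varphi[A_x\cap A_y]$ and $\varphi[A_x\cap B]$, respectively.

Choose an internally unbounded $M\prec H(\chi)$ of size $\aleph_1$ that contains all of these objects and includes $\omega_1$. Under $\ssr$, the union of a suitable $\in$-increasing $\omega_1$-chain of countable submodels will do. Under $\isp(\omega_2)$, take $M$ to be guessing. Let $y^*:=\mathcal P(I)\cap M$. This is a member of $\Lambda$ that includes every member of $\Lambda\cap M$. Write $t_n$ for $t_{y^*,n}$.

\begin{claim}
$G:=\{n<\omega\mid t_n\text{ is guessed with respect to }(M,\Lambda)\}$ belongs to $D$.
\end{claim}
\begin{proof}
For each $n$ such that $t_n$ is not approximated, pick $x_n\in\Lambda\cap M$ with $t_n\cap x_n\notin M$. By internal unboundedness, some $x\in\Lambda\cap M$ includes all of these sets. Then $t_n\cap x\notin M$ for every such $n$. Since $t_{x,n}\in M$ for all $n$, it follows from (a) that $t_n$ is approximated for $D$-almost all $n$.

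$\br$ If $M$ is guessing, then each approximated $t_n$ is guessed, and we are done.

$\br$ If $\ssr$ holds, apply Theorem~\ref{omit} with $L_y:=\{t_{y,n}\mid n<\omega\}$ and with $\mathcal B$ the family of those $t_n$ that are fresh. We obtain $y\supseteq y^*$ such that $t_{y,n}\cap y^*\notin\mathcal B$ for all $n$. By (a), $t_n\notin\mathcal B$ for $D$-almost all $n$. Hence $G\in D$.
\end{proof}

For each $n\in G$, fix $U_n\in M$ with $U_n\s\mathcal P(I)$ and $U_n\cap M=t_n$. A set $B\in\mathcal P(I)\cap M$ belongs to $U_n$ exactly when it contains the point $i_{y^*,n}$. So, by elementarity, $U_n$ is a countably complete ultrafilter over $I$. By internal unboundedness, there is a countable set $\mathcal W\in M$ of countably complete ultrafilters over $I$ that contains $U_n$ for all $n\in G$. By (b) and the claim, $U\cap M\s\bigcup\mathcal W$. Another appeal to elementarity gives
\[U\s\bigcup\mathcal W.\]

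Enumerate $\mathcal W$ injectively as $\langle W_k\mid k\in K\rangle$. For $k\ne l$, pick $B_{k,l}\in W_k\setminus W_l$. The sets $I_k:=I\cap\bigcap_{l\ne k}(B_{k,l}\setminus B_{l,k})$ are pairwise disjoint, and $I_k\in W_k$. By enlarging one of them, we may assume that they partition $I$. Let $D'$ be the ultrafilter of all $J\s K$ with $\bigcup_{k\in J}I_k\in U$.

Given $B\in U$, let $J:=\{k\in K\mid B\notin W_k\}$. The set $B\cap\bigcup_{k\in J}I_k$ belongs to no member of $\mathcal W$, so it is not in $U$. Hence $J\notin D'$. Thus $U$ is included in the ultrafilter $\{B\s I\mid\{k\mid B\in W_k\}\in D'\}$, and so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
One implication is Theorem~\ref{sum}. For the other, let $U$ be a countable sum of measures $W_k$, and let $f:I\to2^{\aleph_1}$. No cardinal $\le2^{\aleph_1}$ is measurable, so $f$ is constant on a member of each $W_k$. The union of these countably many sets is in $U$, and $f$ has countable range on it.

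Now suppose that $U$ is a uniform indecomposable ultrafilter over $\kappa>2^{\aleph_1}$. Represent it as a countable sum, using $\langle I_k,W_k\mid k\in K\rangle$ and $D$. Since $U$ contains no countable set, $K':=\{k\mid W_k\text{ is nonprincipal}\}$ is in $D$. For $k\in K'$, let $\kappa_k$ be the completeness of $W_k$. This is a measurable cardinal $\le\kappa$, and there is $f_k:I_k\to\kappa_k$ none of whose fibers is in $W_k$.

Let $\mu:=\sup_{k\in K'}\kappa_k$, and let $f:\kappa\to\mu$ extend all of the $f_k$. The preimage under $f$ of a countable set belongs to no $W_k$ with $k\in K'$, so it is not in $U$. Hence $U$ is not $[\aleph_1,\mu]$-indecomposable, and therefore $\mu=\kappa$.
\end{proof}

When $2^{\aleph_1}$ is small, a single instance of indecomposability suffices. This uses the theorem of Kunen and Prikry \cite{KP} that, for regular $\mu$, every $\mu$-indecomposable ultrafilter is $\mu^+$-indecomposable.

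\begin{cor}\label{single}
Assume $2^{\aleph_1}<\aleph_\omega$ and either $\ssr$ or $\isp(\omega_2)$. Then every $\aleph_1$-indecomposable ultrafilter is a countable sum of measures. In particular, if $\kappa$ is uncountable and no cardinal $\le\kappa$ is measurable, then every uniform ultrafilter over $\kappa$ projects onto a uniform ultrafilter over $\omega_1$.
\end{cor}
\begin{proof}
The first assertion follows from the Kunen--Prikry theorem and Theorem~\ref{sum}. For the second, all countably complete ultrafilters over $\kappa$ are principal, so a countable sum of them contains a countable set.
\end{proof}

An ultrafilter is \emph{$\aleph_1$-regular} if it has a subfamily of size $\aleph_1$ in which each point belongs to only finitely many members.

\begin{cor}
Under $\pfa$, every ultrafilter is either $\aleph_1$-regular or a countable sum of measures.
\end{cor}
\begin{proof}
$\pfa$ implies $\isp(\omega_2)$, $2^{\aleph_1}=\aleph_2$ and $\ma_{\aleph_1}$. By Corollary~\ref{single}, an ultrafilter that is not a countable sum of measures projects onto a uniform ultrafilter over $\omega_1$. Laver \cite{laver} proved that under $\ma_{\aleph_1}$ every uniform ultrafilter over $\omega_1$ is $\aleph_1$-regular. A witnessing family pulls back along the projection.
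\end{proof}

\section{Reflection and wide squares}\label{sec:squares}

\begin{definition}
For a regular uncountable $\kappa$, a \emph{$\square(\kappa,\mu)$-sequence} is a sequence $\langle\mathcal C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ such that:
\begin{enumerate}
\item each $\mathcal C_\alpha$ is a nonempty family of at most $\mu$ clubs in $\alpha$;
\item if $C\in\mathcal C_\alpha$ and $\beta\in\acc(C)$, then $C\cap\beta\in\mathcal C_\beta$;
\item there is no \emph{thread}, that is, no club $C\s\kappa$ with $C\cap\beta\in\mathcal C_\beta$ for all $\beta\in\acc(C)$.
\end{enumerate}
The principle $\square(\kappa,\mu)$ says that such a sequence exists.
\end{definition}

Theorem~\ref{omit} handles only countably many clubs at a time. To apply it, we label each club by an initial segment and look for a countable set of labels whose clubs still meet almost every interval. The notion of largeness we use is a relative of the fullness of Hayut and Lambie-Hanson \cite{HLH}. The following is Theorem~\ref{mainB}.

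\begin{thm}
Assume $\ssr$, and let $\kappa>\omega_2$ be regular. Then $\square(\kappa,\omega_1)$ fails.
\end{thm}
\begin{proof}
Towards a contradiction, let $\vec{\mathcal C}=\langle\mathcal C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ be a $\square(\kappa,\omega_1)$-sequence. For each $\beta\in E^\kappa_{\omega_2}$, the members of $\mathcal C_\beta$ have pairwise distinct intersections with some ordinal below $\beta$. By Fodor's lemma, fix $\gamma<\kappa$ and a stationary $S\s E^\kappa_{\omega_2}\setminus(\gamma+1)$ such that $C\mapsto C\cap\gamma$ is injective on $\mathcal C_\beta$ for all $\beta\in S$.

Call $C\cap\gamma$ the \emph{root} of $C$. For $\alpha\in\acc(\kappa)$ and $Q\s\mathcal P(\gamma)$, let $R_\alpha$ be the set of roots of members of $\mathcal C_\alpha$, and let
\[\mathcal C^Q_\alpha:=\{C\in\mathcal C_\alpha\mid C\cap\gamma\in Q\}.\]
Since $|\mathcal C_\alpha|<\aleph_2$, coherence gives the following.
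\begin{itemize}
\item[$(*)$] If $\beta\in S$ and $\beta<\alpha\in\acc(\kappa)$, then there is $\epsilon<\beta$ such that $C\cap\beta\in\mathcal C_\beta$ for every $C\in\mathcal C_\alpha$ that meets $[\epsilon,\beta)$.
\end{itemize}
Note that $C$ and $C\cap\beta$ here have the same root.

For a club $E\s\kappa$, an \emph{$E$-interval} is a set $[\zeta,\zeta')$, where $\zeta<\zeta'$ are consecutive members of $E$. Say that $Q$ is \emph{$E$-full at $\beta$} if, for some $\epsilon<\beta$, every $E$-interval included in $[\epsilon,\beta)$ meets $\bigcup\mathcal C^Q_\beta$. Say that $Q$ is \emph{full} if, for some club $E$, it is $E$-full at every $\beta\in S\cap\acc(E)$. Any subclub of a witnessing club is again a witness. By applying Fodor's lemma and removing an initial segment of the witness, we get:
\begin{itemize}
\item[$(**)$] If $Q$ is full, then there are a club $E$ and a stationary $S'\s S\cap\acc(E)$ such that, for all $\alpha\in S'$, every $E$-interval below $\alpha$ meets $\bigcup\mathcal C^Q_\alpha$.
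\end{itemize}

\begin{claim}\label{cl1}
For every $R\in[\mathcal P(\gamma)]^{\le\aleph_1}$, there is a countable $r\s R$ such that $r\cup(\mathcal P(\gamma)\setminus R)$ is full.
\end{claim}
\begin{proof}
We use models with respect to $Z:=\kappa$ and some $\theta$ that is large for $\kappa$. Let $N_0$ be a model containing $\vec{\mathcal C}$, $\gamma$ and $R$. Let $r:=R\cap N_0$ and $Q:=r\cup(\mathcal P(\gamma)\setminus R)$, and suppose that $Q$ is not full.

For each model $N$, let $g(N)$ be given by Lemma~\ref{gap}, and for each $\zeta<\kappa$ let $N^\zeta$ be a corresponding extension. Thus $N^\zeta$ meets $[\zeta,\kappa)$, and no extension of $N^\zeta$ meets $[g(N),\zeta)$. As this holds for all $\zeta$, we have $N\cap\kappa\s g(N)$. Let $E_N$ be the club of ordinals below $\kappa$ that are closed under $\zeta\mapsto g(N^\zeta)$.

Choose $M\prec H(\chi)$ containing $S$, $Q$, $N_0$ and these assignments, such that $\alpha:=M\cap\kappa$ belongs to $E^\kappa_\omega$. Fix a sequence $\langle\alpha_n\mid n<\omega\rangle$ cofinal in $\alpha$. We define models $N_n\in M$ by recursion.

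Given $N_n$, no final segment of $E_{N_n}$ witnesses that $Q$ is full. So, by elementarity, there is $\beta\in S\cap\acc(E_{N_n})$ with $\alpha_n<\beta<\alpha$ at which $Q$ is not $E_{N_n}$-full. By $(*)$, there is an $E_{N_n}$-interval $[\zeta_n,\zeta_n')\s[\alpha_n,\beta)$ that is disjoint from $\bigcup\mathcal C^Q_\alpha$. Let $N_{n+1}:=(N_n)^{\zeta_n}$. This model is in $M$, because $\zeta_n<\alpha$. Moreover,
\[\zeta_n<g(N_{n+1})<\zeta'_n<\alpha.\]

By Corollary~\ref{cofinal}, there is an extension $N^*$ of $\bigcup_{n<\omega}N_n$ that meets $[\alpha,\kappa)$. Since $N_{n+1}$ meets $[\zeta_n,\zeta_n')$ for each $n$, the set $N^*\cap\alpha$ is cofinal in $\alpha$. Consider any $\xi\in N^*\cap[g(N_0),\alpha)$, and let $n$ be least with $\xi<g(N_{n+1})$. Then $\xi\ge g(N_n)$. As $N^*$ extends $N_{n+1}$, it does not meet $[g(N_n),\zeta_n)$, so $\xi\in[\zeta_n,\zeta'_n)$. We have shown that
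\begin{equation}\label{miss}
N^*\cap[g(N_0),\alpha)\text{ is disjoint from }\textstyle\bigcup\mathcal C^Q_\alpha.
\end{equation}

Let $\delta:=\min(N^*\cap[\alpha,\kappa))$, which is a limit ordinal, and pick $C\in\mathcal C_\delta\cap N^*$. For each $\xi\in N^*\cap\alpha$, we have $\min(C\setminus\xi)\in N^*\cap\delta=N^*\cap\alpha$. So $C\cap N^*$ is a cofinal subset of $\alpha$, and therefore $C\cap\alpha\in\mathcal C_\alpha$. The root of $C$ belongs to $N^*$, and $N^*\cap R=r$ by \eqref{freeze}, so this root is in $Q$. Thus $C\cap\alpha\in\mathcal C^Q_\alpha$, contradicting \eqref{miss}.
\end{proof}

\begin{claim}\label{cl2}
Every full set has a full subset of size at most $\aleph_1$.
\end{claim}
\begin{proof}
Let $Q$ be full, with $E$ and $S'$ as in $(**)$, and suppose that the claim fails for $Q$. Recursively choose $\beta_\xi\in S\cap\acc(E)$ for $\xi<\omega_2$ such that
\[Q_\xi:=Q\cap\bigcup_{\eta<\xi}R_{\beta_\eta}\]
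is not $E$-full at $\beta_\xi$. Since $\kappa>\omega_2$, there is $\alpha\in S'$ above every $\beta_\xi$. Since $|R_\alpha|\le\aleph_1$, there is $\xi<\omega_2$ with $R_\alpha\cap Q_{\xi+1}\s Q_\xi$.

Let $\epsilon<\beta_\xi$ be given by $(*)$ for $\beta_\xi$ and $\alpha$. Each $E$-interval included in $[\epsilon,\beta_\xi)$ meets some $C\in\mathcal C^Q_\alpha$. For such a $C$, we have $C\cap\beta_\xi\in\mathcal C_{\beta_\xi}$, and its root lies in $Q\cap R_\alpha\cap R_{\beta_\xi}\s Q_\xi$. So $Q_\xi$ is $E$-full at $\beta_\xi$, a contradiction.
\end{proof}

\begin{claim}\label{cl3}
There is a countable full set.
\end{claim}
\begin{proof}
Using Claims \ref{cl1} and \ref{cl2}, build a continuous $\s$-increasing sequence $\langle P_\xi\mid\xi<\omega_2\rangle$ in $[\mathcal P(\gamma)]^{\le\aleph_1}$, together with countable sets $r_\xi\s P_\xi$, such that each $r_\xi\cup(P_{\xi+1}\setminus P_\xi)$ is full. Since $\kappa>\omega_2$, a single club $E$ witnesses this for all $\xi$.

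By Fodor's lemma on $E^{\omega_2}_{\omega_1}$, there is $\eta<\omega_2$ such that $r_\xi\s P_\eta$ for $\aleph_2$ many $\xi$. The set $P_\eta$ is the union of a $\s$-increasing $\omega_1$-sequence of countable sets. So there is a countable $r\s P_\eta$ for which $J:=\{\xi<\omega_2\mid r_\xi\s r\}$ has size $\aleph_2$.

Let $\beta\in S\cap\acc(E)$. As $|R_\beta|\le\aleph_1$, there is $\xi\in J$ such that $R_\beta$ is disjoint from $P_{\xi+1}\setminus P_\xi$. Then $r_\xi$ is $E$-full at $\beta$, and hence so is $r$.
\end{proof}

Fix a countable full set $r$, with $E$ and $S'$ as in $(**)$. For $\beta\in S'$, let $L_\beta:=\mathcal C^r_\beta$. This set is nonempty, and it is countable by the choice of $\gamma$. If $\beta<\alpha$ are both in $S'$, then $\bigcup L_\alpha$ is unbounded in $\beta$. So, by $(*)$:
\begin{equation}\label{link}
\text{for all $\beta\le\alpha$ in $S'$, there is $C\in L_\alpha$ with $C\cap\beta\in L_\beta$.}
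\end{equation}

View $\Lambda:=S'$ as an $\aleph_2$-directed family of sets. Choose $M\prec H(\chi)$ containing $\vec{\mathcal C}$ and $\langle L_\beta\mid\beta\in S'\rangle$ such that $\beta^*:=M\cap\kappa$ belongs to $S'$. We check that each $C\in L_{\beta^*}$ is fresh with respect to $(M,\Lambda)$. It is approximated, because $\acc(C)$ is cofinal in $\beta^*$, and $C\cap\beta\in\mathcal C_\beta\s M$ for each $\beta\in\acc(C)$. If it were guessed by $b\in M$, then $b\cap\beta^*=C$, and by elementarity $b\cap\kappa$ would be a thread.

Theorem~\ref{omit}, applied with $y^*:=\beta^*$ and $\mathcal B:=L_{\beta^*}$, now contradicts \eqref{link}.
\end{proof}

\section{Open questions}\label{sec:questions}

The cardinal $2^{\aleph_1}$ enters the proof of Theorem~\ref{sum} only through Fact~\ref{finest}.

\begin{q}
Is $\ssr$ consistent with a uniform indecomposable ultrafilter over a cardinal $\kappa$ with $\aleph_1<\kappa\le2^{\aleph_1}$?
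\end{q}

\begin{q}
Does Theorem~\ref{mainC}(1) extend from trees to all narrow systems of countable width, in the sense of \cite{narrow}?
\end{q}

\begin{q}
Does $\pfa$ imply that every uniform ultrafilter over $\omega_2$ is regular?
\end{q}

\end{document}
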